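\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\title{A Riemann-Hilbert correspondence for\\ constructible $\nabla$-modules on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\T}{\mathcal T}
\newcommand{\ff}{\mathfrak f}
\newcommand{\uu}{\mathfrak u}
\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

Let $X$ be a smooth proper curve over an algebraically closed field $k$ of characteristic $p$.
We give a presentation, with one quadratic relation, of the Tannaka group of quasi-unipotent overconvergent isocrystals on open subsets of $X$, relative to its reductive quotient.
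It describes the local monodromy at all points at once, allows wild ramification, and holds for $\ell$-adic sheaves as well.
When $k = \overline{\mathbf F}_p$, we deduce that constructible convergent $\nabla$-modules of arithmetic origin form a category anti-equivalent to that of constructible $\ell$-adic sheaves of arithmetic origin.
Holonomic $\mathcal D^\dagger$-modules correspond in the same way to perverse sheaves.
For tame objects, there is such a correspondence that respects tensor products.

\tableofcontents

\section*{Introduction}

On a complex variety, the same coefficients can be seen as constructible sheaves, as regular holonomic $\mathcal D$-modules or as constructible crystals.
On a curve, the first point of view is the most concrete, because everything comes down to the relation
$$
\prod_i [a_i, b_i] \prod_x \gamma_x = 1
$$
in the fundamental group.

In characteristic $p$, Le Stum introduced in \cite{LeStum14} the constructible convergent $\nabla$-modules on a curve and compared them with arithmetic $\mathcal D$-modules.
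Lazda extended this comparison to all dimensions for objects of Frobenius type (\cite{Lazda}), and the crystalline side now also has a formulation in terms of stacks (\cite{Qin26}).
Le Stum points out that constructible sheaves have no counterpart in this picture: there are too few $p$-adic \'etale sheaves.

One may turn to $\ell$-adic sheaves instead.
On a curve over a finite field, L.~Lafforgue and Abe match irreducible overconvergent $F$-isocrystals with irreducible $\ell$-adic sheaves (\cite{Lafforgue02}, \cite{Abe18}), and Drinfeld shows that the pro-semisimple monodromy groups agree (\cite{Drinfeld18}, see also \cite{DAddezio20}).
These results concern semisimple objects.
In order to compare constructible categories, one must also know all iterated extensions, and how the local monodromy groups act on each of them.
This calls for a substitute for the above relation in the presence of wild ramification.
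We provide one here, and use it to complete the picture for curves.

Let $X$ be a smooth proper curve over an algebraically closed field $k$ of characteristic $p$.
We show that a quasi-unipotent overconvergent isocrystal on an open subset of $X$ amounts to the following data: its semisimplification $V$, a class $a$ in the parabolic cohomology of $\End(V)$, and for each point $x$, an endomorphism $n_x$ of the local solutions of $V$ that lies in a prescribed linear subspace.
These data are jointly nilpotent and satisfy a single equation
$$
\omega(a) + \sum_x n_x^\natural = 0,
$$
in which $\omega$ is quadratic and $\natural$ is the projection onto global endomorphisms.
The monodromy operator at $x$ is the sum of $n_x$ and the monodromy operator of $V$.
No Frobenius structure is needed, and the same description holds for $\ell$-adic sheaves (theorems \ref{pres} and \ref{class}).

Assume now that $k = \overline{\mathbf F}_p$, identify the fields $\overline{\mathbf Q}_p$ and $\overline{\mathbf Q}_\ell$, and call an object arithmetic if its generic simple constituents come from a finite field.
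Our main result (theorem \ref{main}) is an anti-equivalence between arithmetic constructible convergent $\nabla$-modules and arithmetic constructible $\overline{\mathbf Q}_\ell$-sheaves.
It behaves like the classical solution functor on stalks and on local monodromy.
There is a parallel equivalence between holonomic $\mathcal D^\dagger$-modules and perverse sheaves, and a tensor version for tame objects.
We also extend Drinfeld's theorem, for geometric monodromy on curves, from the pro-semisimple quotient to the whole Tannaka group (proposition \ref{groups}).
These equivalences depend on choices, and we say at the end what they do not give.

Several ingredients are borrowed from other contexts.
Quadratic relations go back to Goldman and Millson (\cite{GoldmanMillson88}).
They were obtained from weights for relative completions of \'etale fundamental groups by Pridham (\cite{Pridham09}), and they hold in $2$-Calabi-Yau categories (\cite{Davison24}).
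The closest model for our presentation is Hain's description of the relative completion of a modular group with its cusps (\cite{Hain16}).
We normalize local monodromy by means of a Slodowy slice, and we simplify the relation by successive approximation as is done for Demushkin groups (\cite{Labute67}).

Representations of affine group schemes are algebraic and finite dimensional, and $\ell$ is a prime different from $p$.
The letter $x$ always denotes a closed point of $X$.

\section{Constructible objects}

Let $k$ be an algebraically closed field of characteristic $p > 0$ and $X$ a smooth proper connected curve of genus $g$ over $k$.
We denote by $I_x$ the absolute Galois group of the completion of $k(X)$ at $x$ and we set
$$
J_x := I_x \times \mathbf G_a.
$$
Thus, a representation of $J_x$ is a vector space with an action of a finite quotient of $I_x$ and a commuting nilpotent operator $N_x$.

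We consider two categories.
The objects of $\T_\ell$ are the lisse $\overline{\mathbf Q}_\ell$-sheaves on dense open subsets of $X$ with quasi-unipotent local monodromy.
The objects of $\T_p$ are the overconvergent isocrystals on dense open subsets of $X$ with quasi-unipotent Robba fibers.
In both cases, we pass to the limit over open subsets.
For $\T_p$, we also pass to the limit over the finite extensions of a field $K$, which is $\mathbf Q_p$ if $k = \overline{\mathbf F}_p$ (we then use models of $X$ over finite fields) and $W(k)[1/p]$ otherwise.
By the $p$-adic local monodromy theorem, any overconvergent $F$-isocrystal gives an object of $\T_p$.

Both categories are Tannakian over an algebraically closed field $\Lambda$ of characteristic zero, namely $\overline{\mathbf Q}_\ell$ or $\overline K$.
Both come with exact tensor functors to the representations of each $J_x$.
In the $\ell$-adic case, this is the usual construction, for which we fix a generator of $\mathbf Z_\ell(1)$.
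In the $p$-adic case, $J_x$ is the Tannaka group of quasi-unipotent $\nabla$-modules over the Robba ring $\mathcal R_x$ (\cite{Andre02}, \cite{Matsuda02}).
An object extends across $x$ if and only if $J_x$ acts trivially.

\begin{dfn}
A full subcategory $\T$ of $\T_p$ or $\T_\ell$ is \emph{thick} if it contains the unit and is stable under tensor products, duals, subquotients and extensions.

An object of $\Cons(\T)$ is an object $V$ of $\T$ together with finite dimensional vector spaces $H_x$ and linear maps $H_x \to V^{J_x}$, almost all of which are bijective.
\end{dfn}

Morphisms and tensor products in $\Cons(\T)$ are defined componentwise.

\begin{prop} \label{glue}
If $\T \subset \T_\ell$ is thick, the tensor category of constructible sheaves on $X$ that lie generically in $\T$ is equivalent to $\Cons(\T)$.
If $\T \subset \T_p$ is thick, the tensor category of constructible convergent $\nabla$-modules (on a lifting of $X$) that lie generically in $\T$ is anti-equivalent to $\Cons(\T)$.
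\end{prop}

\textbf{Proof: }
The first assertion is the description of a sheaf by its stalks and cospecialization maps.
For the second one, we use the classification in section 5 of \cite{LeStum14}: a constructible convergent $\nabla$-module is given, up to shrinking $U$, by an overconvergent isocrystal $M$ on some open subset $U$ and, for $x \notin U$, a vector space $H_x$ with a horizontal map $\mathcal R_x(M) \to \mathcal R_x \otimes H_x$.
By transposition, this last map is the same as a linear map $H_x^\vee \to (M^\vee)^{J_x}$.
$\quad \Box$

We fix a thick subcategory $\T$ and denote by $\Pi$ its Tannaka group.
Any two fiber functors over $\Lambda$ are isomorphic (\cite{Wibmer}), and we obtain homomorphisms
$$
\iota_x : J_x \to \Pi,
$$
each defined up to conjugation.
The tensor category $\Cons(\T)$ only depends on $\Pi$ and on these conjugacy classes.

Evaluation of cocycles at $N_x$ identifies $H^1(J_x, V)$ with the space of coinvariants $V_{J_x}$.
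The \emph{parabolic cohomology} $H^1_!(V)$ is the space of classes in $H^1(\Pi, V)$ that vanish on all $J_x$.
Our presentation of $\Pi$ will only use the following properties.

\begin{prop} \label{dual}
Let $V$ be an object of $\T$.
\begin{enumerate}
\item We have $H^2(\Pi, V) = 0$.
\item The space $H^1_!(V)$ is finite dimensional and there is an exact sequence
$$
0 \to H^1_!(V) \to H^1(\Pi, V) \to \bigoplus_x V_{J_x} \to V_\Pi \to 0
$$
whose last map is the sum of the projections.
\item For $b \in H^1_!(V^\vee)$, denote by $0 \to \Lambda \to V_b \to V \to 0$ the corresponding extension.
If $a \in H^1_!(V)$ lifts to $H^1_!(V_b)$ for all $b$, then $a = 0$.
\end{enumerate}
\end{prop}

\textbf{Proof: }
Let $U$ be an affine open subset on which $V$ is defined.
The \'etale or rigid cohomology group $H^1(U, V)$ classifies extensions of the unit by $V$ (see \cite{ChiarellottoLeStum99} for isocrystals), and $H^2(U, V) = 0$.
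Since $\T$ is stable under extensions, we see that $H^1(\Pi, V) = \varinjlim H^1(U, V)$, and this functor is right exact.
Any class in $H^2(\Pi, V)$ dies in some representation $W \supset V$.
It then comes from $H^1(\Pi, W/V)$, and right exactness shows that it is zero.

Next, there is an exact sequence of finite dimensional spaces
$$
H^1_c(U, V) \to H^1(U, V) \to \bigoplus_{x \notin U} H^1(J_x, V) \to H^2_c(U, V) \to 0,
$$
and Poincar\'e duality holds.
For quasi-unipotent isocrystals, this is due to Crew (sections 9 and 10 of \cite{Crew98}).
Duality identifies $H^2_c(U, V)$ with $V_\Pi$ and the last map with the sum of the projections.
The image of the first map is $H^1_!(V)$.
We get the second assertion by passing to the limit.

Finally, the cup product is a perfect pairing between $H^1_!(V)$ and $H^1_!(V^\vee)$.
Up to sign, the product with $b$ is induced by the connecting map $H^1_c(U, V) \to H^2_c(U, \Lambda)$ of $V_b$.
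If $a$ lifts to $H^1_!(V_b)$, then it comes from $H^1_c(U, V_b)$ and its product with $b$ is zero.
$\quad \Box$

We will also need the Grothendieck-Ogg-Shafarevich formula, in the form
\begin{equation} \label{gos}
\dim H^1_!(V) = \dim V^\Pi + \dim V_\Pi + (2g - 2) \dim V + \sum_x \left(\mathrm{Sw}_x(V) + \dim V/V^{J_x}\right).
\end{equation}
For isocrystals, it is the index formula of \cite{ChristolMebkhout01} combined with the equality of irregularity and Swan conductor (\cite{Tsuzuki98}, \cite{Matsuda02}).

\section{Generators}

By \cite{HochschildMostow69}, we can write $\Pi = G \ltimes \exp(\uu)$ with $G$ pro-reductive and $\uu$ a pronilpotent Lie algebra, and any pro-reductive subgroup of $\Pi$ is conjugate to a subgroup of $G$.
The representations of $G$ are the semisimple objects of $\T$.

By a \emph{$G$-module}, we mean a possibly infinite product of representations of $G$, with the product topology.
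Maps are continuous, and tensor products, free Lie algebras and ideals are completed.
Any surjection of $G$-modules splits.
We denote by $w \mapsto w^\natural$ the equivariant projection of a $G$-module onto its invariants.
Note that $(\xi w)^\natural = 0$ whenever $\xi \in \mathrm{Lie}\, G$.

After conjugation, we may assume that $\iota_x(I_x) \subset G$.
We then write
$$
N_x = e_x + \nu_x \quad \mathrm{with} \quad e_x \in (\mathrm{Lie}\, G)^{I_x}, \quad \nu_x \in \uu^{I_x}.
$$
The centralizer of $I_x$ in $G$ is pro-reductive, and the Jacobson-Morozov theorem holds for such groups (section 19 of \cite{AndreKahn02}).
Therefore, the composite $J_x \to \Pi \to G$ extends to a homomorphism
$$
\varphi_x : I_x \times \SL_2 \to G.
$$
We fix it and denote by $(e_x, h_x, f_x)$ the corresponding $\mathfrak{sl}_2$-triple.
On a given representation of $G$, almost all $\varphi_x$ are trivial.

If $W$ is a $G$-module, we set
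$$
W_x^+ := W^{I_x} \cap \ker e_x \quad \mathrm{and} \quad W_x^- := W^{I_x} \cap \ker f_x.
$$
The representation theory of $\SL_2$ gives $W^{I_x} = W_x^- \oplus e_x W^{I_x}$.
When $W$ is finite dimensional, it follows that $W_x^- \simeq W_{J_x}$ and that $W_x^+$ is dual to $(W^\vee)_x^-$.

\begin{lem} \label{slice}
Let $\mathfrak l$ be a pronilpotent Lie algebra in the category of $G$-modules, with lower central series $\mathfrak l = \mathfrak l^{(1)} \supset \mathfrak l^{(2)} \supset \cdots$.
Let $\nu$ be an $I_x$-invariant element of $\mathfrak l_x^- + \mathfrak l^{(d)}$.
Then, there exists $\gamma \in \exp(\mathfrak l^{(d)})$, commuting with $I_x$, such that $\Ad(\gamma)(e_x + \nu) = e_x + \nu'$ with
$$
\nu' \in \mathfrak l_x^-, \qquad \nu' \equiv \nu \bmod \mathfrak l^{(d)}, \qquad \nu'^\natural \equiv \nu^\natural \bmod \mathfrak l^{(d+1)}.
$$
\end{lem}

\textbf{Proof: }
We can write $\nu = \nu_0 + [e_x, w]$ with $\nu_0 \in \mathfrak l_x^-$ and $w \in (\mathfrak l^{(d)})^{I_x}$.
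Then, $\nu_0^\natural = \nu^\natural$ and
$$
\Ad(\exp w)(e_x + \nu) \equiv e_x + \nu_0 \mod \mathfrak l^{(d+1)}.
$$
We repeat this with $d + 1, d + 2, \ldots$ and take the limit.
$\quad \Box$

By the case $d = 1$, we may and will assume that $\nu_x \in \uu_x^-$.

We now introduce the generators.
With $E$ running through the irreducible representations of $G$, we set
$$
A := \prod_E E \otimes H^1_!(E)^\vee, \qquad P_x := \prod_E E \otimes (E_x^-)^\vee, \qquad P := A \times \prod_x P_x.
$$
The inclusions $E_x^- \subset E$ define an element $\mathbf n_x \in P_x$.
If $V$ is a representation of $G$, we have $\Hom_G(A, V) = H^1_!(V)$.

\begin{lem} \label{univ}
If $W$ is a $G$-module, the following maps are bijective:
$$
\Hom_G(P_x, W) \to W_x^-, \quad u \mapsto u(\mathbf n_x)
\qquad \mathrm{and} \qquad
W_x^+ \to (W \otimes P_x)^G, \quad v \mapsto (v \otimes \mathbf n_x)^\natural.
$$
\end{lem}

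\textbf{Proof: }
Both maps commute with products and we may assume $W$ irreducible.
The first assertion is then Schur's lemma.
It shows that the dual of $(W \otimes P_x)^G$ is $\Hom_G(P_x, W^\vee) = (W^\vee)_x^-$, and the second map corresponds to the perfect pairing of this space with $W_x^+$.
$\quad \Box$

We denote by $\ff = \prod_{d \geq 1} \ff_d$ the free pronilpotent Lie algebra on $P = \ff_1$.

\begin{prop} \label{onerel}
There exists an equivariant surjection of Lie algebras $\pi : \ff \to \uu$ with $\pi(\mathbf n_x) = \nu_x$ for all $x$, whose kernel is generated as an ideal by one $G$-invariant element
$$
r \equiv \sum_x \mathbf n_x^\natural \mod \ff^{(2)}.
$$
\end{prop}

\textbf{Proof: }
If $V$ is a representation of $G$, we have $H^i(\Pi, V) = (H^i(\uu) \otimes V)^G$.
In particular, $H^2(\uu) = 0$ by proposition \ref{dual}, and $H^1(\Pi, V) = \Hom_G(\uu^{\mathrm{ab}}, V)$.
The restriction to $J_x$ of a class $c : \uu^{\mathrm{ab}} \to V$ is $c(\nu_x) \in V_x^- \simeq V_{J_x}$.

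Lemma \ref{univ} provides maps $P_x \to \uu$ sending $\mathbf n_x$ to $\nu_x$.
They define a map on the product because almost all $\iota_x$ become trivial in any algebraic quotient of $\Pi$.
The exact sequence of proposition \ref{dual} now says that we have an exact sequence of $G$-modules
$$
0 \to \Lambda \to \prod_x P_x \to \uu^{\mathrm{ab}} \to A \to 0,
$$
in which $1$ is sent to $\sum \mathbf n_x^\natural$.
We choose an equivariant section $A \to \uu$ and obtain a map $\pi : \ff \to \uu$.
It is surjective because it is so on abelianizations.

Let $\mathfrak r$ be its kernel.
Since $H^2(\uu) = 0$, the inflation-restriction sequence identifies $\mathfrak r/[\ff, \mathfrak r]$ with the kernel of $P \to \uu^{\mathrm{ab}}$, which is the line spanned by $\sum \mathbf n_x^\natural$.
We take for $r$ an invariant lifting of this element.
It generates $\mathfrak r$ because $\ff$ is pronilpotent.
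$\quad \Box$

We denote by $\omega \in (\bigwedge^2 A)^G$ the component of $r$ in the direct factor $\bigwedge^2 A$ of $\ff_2 = \bigwedge^2 P$.
We view it as an antisymmetric tensor by writing $[y, z] = y \otimes z - z \otimes y$.
If $V$ is a representation of $G$, $a \in H^1_!(V)$ and $b \in H^1_!(V^\vee)$, we may contract $(a \otimes b)(\omega) \in V \otimes V^\vee$ to a scalar $\langle a, b \rangle$.
We call $\omega$ \emph{non degenerate} if all these pairings are perfect.

\begin{prop} \label{nondeg}
The tensor $\omega$ is non degenerate.
\end{prop}

\textbf{Proof: }
Given $a$ and $b$, we let $\ff$ act on $M := \Lambda \oplus V \oplus \Lambda$ as follows: all $P_x$ act by zero, and $y \in A$ sends $(s, v, t)$ to $(0, s\, a(y), b(y)(v))$.
Brackets of length at least three act by zero.
It follows that $r$ sends $(s, v, t)$ to $(0, 0, \pm s \langle a, b \rangle)$.

Assume that $\langle a, b \rangle = 0$.
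Then $M$ is a representation of $\Pi$.
It is an extension of $\Lambda$ by $V_b$ whose class lifts $a$.
Since $\nu_x$ acts by zero, this extension splits on each $J_x$, and its class lies in $H^1_!(V_b)$.
If this happens for all $b$, then $a = 0$ by proposition \ref{dual}.
The same applies to $V^\vee$, and the spaces are finite dimensional.
$\quad \Box$

\section{The relation}

We want to replace $r$ with
$$
r_0 := \omega + \sum_x \mathbf n_x^\natural.
$$
An arbitrary change of generators would do it, but we would lose track of the local monodromy.
We therefore only allow the following ones.

\begin{dfn}
An equivariant automorphism $\alpha$ of $\ff$ is \emph{peripheral} if it induces the identity on $\ff^{\mathrm{ab}}$ and if, for each $x$, there exists $\gamma_x \in \exp(\ff)$, commuting with $I_x$, such that
$$
e_x + \alpha(\mathbf n_x) = \Ad(\gamma_x)(e_x + \mathbf n_x).
$$
\end{dfn}

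\begin{lem} \label{step}
Let $d \geq 2$ and $s \in \ff_d^G$.
If $d = 2$, assume that the component of $s$ in $\bigwedge^2 A$ is zero.
Then, there exists a peripheral automorphism $\alpha$ such that
$$
\alpha(r_0) \equiv r_0 + s \mod \ff^{(d+1)}.
$$
Moreover, we may assume that $\alpha \equiv \mathrm{Id} \bmod \ff^{(d-1)}$ and that $\gamma_x \in \exp(\ff^{(d-1)})$ for all $x$.
\end{lem}

\textbf{Proof: }
For any $G$-module $W$, the map
$$
\Hom_G(A, W) \to (W \otimes A)^G, \quad \delta \mapsto (\delta \otimes 1)(\omega)
$$
is bijective.
Indeed, we may assume $W$ irreducible, in which case this is the map $H^1_!(W) \to H^1_!(W^\vee)^\vee$ of proposition \ref{nondeg}.

The bracket $\ff_{d-1} \otimes P \to \ff_d$ is surjective and stays so on invariants.
Using the above bijection for the factor $A$ and lemma \ref{univ} for the factors $P_x$, we can write
$$
s = \delta(\omega) + \sum_x [v_x, \mathbf n_x]^\natural
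\quad \mathrm{with} \quad \delta \in \Hom_G(A, \ff_{d-1}), \quad v_x \in (\ff_{d-1})_x^+,
$$
where $\delta$ acts on $\omega$ as a derivation.
When $d = 2$, our hypothesis allows us to take $\delta = 0$.

Since $v_x$ commutes with $e_x$, we have
$$
\Ad(\exp v_x)(e_x + \mathbf n_x) \equiv e_x + \mathbf n_x + [v_x, \mathbf n_x] \mod \ff^{(d+1)}.
$$
Here, $\mathbf n_x \in \ff_x^-$ and $[v_x, \mathbf n_x] \in \ff^{(d)}$, and we may apply lemma \ref{slice} to the left hand side.
We obtain $\gamma_x \in \exp(\ff^{(d-1)})$, commuting with $I_x$, such that $\Ad(\gamma_x)(e_x + \mathbf n_x) = e_x + \mathbf n'_x$ with
$$
\mathbf n'_x \in \ff_x^-, \qquad \mathbf n'_x \equiv \mathbf n_x \bmod \ff^{(d)}, \qquad \mathbf n'^\natural_x \equiv \mathbf n_x^\natural + [v_x, \mathbf n_x]^\natural \bmod \ff^{(d+1)}.
$$
The family $(\mathbf n'_x)$ tends to zero.
Indeed, in any finite dimensional equivariant quotient of the Lie algebra $\ff$, for almost all $x$, the image of $\mathbf n_x$ is zero and $e_x$ acts trivially, so that the image of $\mathbf n'_x$ is zero too.

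By lemma \ref{univ}, there is therefore an equivariant endomorphism $\alpha$ of $\ff$ which is $\mathrm{Id} + \delta$ on $A$ and sends each $\mathbf n_x$ to $\mathbf n'_x$.
It induces the identity on $\ff^{\mathrm{ab}}$, because $\delta = 0$ or $d \geq 3$.
Thus, it is a peripheral automorphism.
When $d \geq 3$, we have $2(d-1) \geq d + 1$, and in all cases $\alpha(\omega) \equiv \omega + \delta(\omega) \bmod \ff^{(d+1)}$.
Adding the congruences for the $\mathbf n'^\natural_x$ gives the result.
$\quad \Box$

\begin{thm} \label{pres}
Let $\T$ be a thick subcategory of $\T_p$ or $\T_\ell$.
There exists a non degenerate $\omega \in (\bigwedge^2 A)^G$ and an isomorphism
$$
\Pi \simeq G \ltimes \exp\Big(\ff \Big/ \big(\omega + \sum_x \mathbf n_x^\natural\big)\Big)
$$
under which each $\iota_x$ is conjugate to the homomorphism that agrees with $\varphi_x$ on $I_x$ and has monodromy operator $e_x + \mathbf n_x$.
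\end{thm}

\textbf{Proof: }
By definition of $\omega$, the term of degree $2$ in $r - r_0$ satisfies the hypothesis of lemma \ref{step}.
We get $\alpha_2$ with $\alpha_2^{-1}(r) \equiv r_0 \bmod \ff^{(3)}$.
By induction, the same lemma gives peripheral automorphisms $\alpha_d$ such that $\beta_d := \alpha_2 \circ \cdots \circ \alpha_d$ satisfies
$$
\beta_d^{-1}(r) \equiv r_0 \mod \ff^{(d+1)}.
$$
If $\gamma_{x,d}$ is the conjugating element for $\alpha_d$, then the one for $\beta_d$ is obtained from the one for $\beta_{d-1}$ by left multiplication by $\beta_{d-1}(\gamma_{x,d})$.
By the last assertion of the lemma, these elements converge, and so do the $\beta_d$.
The limit is a peripheral automorphism $\beta$ with $\beta(r_0) = r$.

The kernel of $\pi \circ \beta$ is generated by $r_0$.
Moreover, $e_x + \pi(\beta(\mathbf n_x))$ is conjugate to $e_x + \nu_x = N_x$ by an element that commutes with $I_x$.
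$\quad \Box$

The tensor $\omega$ carries no additional information:

\begin{lem} \label{unique}
Any two non degenerate elements of $(\bigwedge^2 A)^G$ differ by an automorphism of the $G$-module $A$.
\end{lem}

\textbf{Proof: }
Such an element consists of a perfect pairing between $H^1_!(E)$ and $H^1_!(E^\vee)$ for each pair $\{E, E^\vee\}$ of distinct irreducible representations, and of a non degenerate form on $H^1_!(E)$ for each self-dual $E$.
This form is alternating if $E$ is orthogonal and symmetric if $E$ is symplectic.
Since $\Lambda$ is algebraically closed, each of these is unique up to isomorphism.
$\quad \Box$

\section{Classification}

We now translate theorem \ref{pres} into linear algebra.
If $V$ and $W$ are semisimple, the trace identifies $\Hom(W, V)$ with the dual of $\Hom(V, W)$, and $\omega$ provides perfect pairings
$$
H^1_!(\Hom(V, W)) \times H^1_!(\Hom(W, V)) \to \Lambda \quad \mathrm{with} \quad \langle a, b \rangle = - \langle b, a \rangle.
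$$

\begin{dfn}
A \emph{monodromy datum} is a triple $(V, a, (n_x))$ where $V$ is a semisimple object of $\T$, $a \in H^1_!(\End(V))$ and the $n_x \in \End(V)_x^-$ are almost all zero, subject to the following conditions.
\begin{enumerate}
\item There exists a filtration of $V$ by subobjects such that, if $\mathfrak n \subset \End(V)$ denotes the subobject of endomorphisms that lower it strictly, then $a \in H^1_!(\mathfrak n)$ and all $n_x$ lie in $\mathfrak n$.
\item For all $\psi \in \End_G(V)$, we have $\langle \psi a, a \rangle + \sum_x \tr(\psi n_x) = 0$.
\end{enumerate}
A morphism of monodromy data is a morphism $\psi : V \to V'$ such that $\psi a = a' \psi$ and $\psi n_x = n'_x \psi$ for all $x$.
\end{dfn}

\begin{thm} \label{class}
The category $\T$ is equivalent to the category of monodromy data.
The object attached to $(V, a, (n_x))$ has semisimplification $V$.
Its restriction to $J_x$ is naturally isomorphic to $V$, with the given action of $I_x$ and the operator $e_x + n_x$.
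\end{thm}

\textbf{Proof: }
By theorem \ref{pres}, a representation of $\Pi$ is a representation $V$ of $G$ with an equivariant nilpotent action of $\ff$ in which $r_0$ acts by zero.
An equivariant map $P \to \End(V)$ is the same as a pair $(a, (n_x))$, and the first condition says that the action it generates is nilpotent.
The element $r_0$ then acts as
$$
\omega(a) + \sum_x n_x^\natural \in \End_G(V),
$$
where $\omega(a)$ is the image of $(a \otimes a)(\omega)$ under composition.
For $\psi \in \End_G(V)$, we have $\tr(\psi\, \omega(a)) = \langle \psi a, a \rangle$ and $\tr(\psi n_x^\natural) = \tr(\psi n_x)$.
Since the trace form is non degenerate on $\End_G(V)$, the second condition says that $r_0$ acts by zero.
The description of morphisms follows from the fact that $\mathbf n_x$ generates the $G$-module $P_x$.
$\quad \Box$

For example, when $V$ is trivial, we find nilpotent matrices satisfying $\sum_{i=1}^g [a_i, b_i] + \sum_x n_x = 0$, as on a Riemann surface.
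In general, together with proposition \ref{glue}, the theorem classifies constructible convergent $\nabla$-modules with quasi-unipotent Robba fibers in terms of the simple isocrystals.
It also shows that the comparison of the two theories is a question about simple objects only.
This holds without any Frobenius structure:

\begin{cor} \label{crit}
Assume given an isomorphism between the coefficient fields of $\T_p$ and $\T_\ell$.
Let $(E_i)$ and $(E'_i)$ be families of pairwise non isomorphic simple objects of $\T_p$ and $\T_\ell$, indexed by the same set, such that $E_i$ and $E'_i$ are isomorphic as representations of $J_x$ for all $i$ and $x$.
Then, the category of iterated extensions of the $E_i$ is equivalent to the category of iterated extensions of the $E'_i$, by a linear functor that sends $E_i$ to $E'_i$ and commutes with restriction to each $J_x$.
\end{cor}

\textbf{Proof: }
On semisimple objects, we use the equivalence
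$$
V = \bigoplus M_i \otimes E_i \mapsto V' = \bigoplus M_i \otimes E'_i,
$$
where the $M_i$ are vector spaces.
A representation of $I_x \times \SL_2$ is determined up to isomorphism by its restriction to $J_x$.
We can therefore choose $I_x \times \SL_2$-linear isomorphisms $E_i \simeq E'_i$, and they induce isomorphisms $u_x : V \simeq V'$ that are natural in $V$.

By formula \eqref{gos}, the spaces $H^1_!(\Hom(E_i, E_j))$ and $H^1_!(\Hom(E'_i, E'_j))$ have the same dimension.
We can choose isomorphisms between them that respect the pairings.
Indeed, when $i \neq j$, we choose the one for $(i, j)$ freely and define the one for $(j, i)$ by duality.
When $i = j$, we are comparing two symplectic spaces of the same dimension.
By additivity, we obtain natural isomorphisms
$$
\theta : H^1_!(\Hom(V, W)) \simeq H^1_!(\Hom(V', W'))
$$
that respect the pairings.
Now, consider the assignment
$$
(V, a, (n_x)) \mapsto (V', \theta(a), (u_x n_x u_x^{-1})).
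$$
Since $\theta$ and the $u_x$ are natural, it preserves and reflects the first condition on monodromy data, as well as the conditions on morphisms.
It does the same for the second condition because it respects pairings and traces.
It is therefore an equivalence.
Finally, $u_x$ commutes with $I_x$ and carries $e_x + n_x$ to $e_x + u_x n_x u_x^{-1}$.
$\quad \Box$

\section{Companions}

From now on, we assume that $k = \overline{\mathbf F}_p$ and we fix an isomorphism $\overline{\mathbf Q}_p \simeq \overline{\mathbf Q}_\ell$.

\begin{dfn}
A simple object of $\T_p$ (resp. $\T_\ell$) is \emph{arithmetic} if it comes from an overconvergent $F$-isocrystal (resp. a lisse Weil sheaf) on a model, over a finite field, of an open subset of $X$.
A general object is \emph{arithmetic} if its simple constituents are.
It is \emph{tame} if all wild inertia groups act trivially.
A constructible, perverse or holonomic object is called arithmetic or tame if it is so generically.
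\end{dfn}

Arithmetic objects form thick subcategories $\T_p^{\mathrm{ar}}$ and $\T_\ell^{\mathrm{ar}}$, and so do tame arithmetic objects.
We denote by $G_p$ and $G_\ell$ the pro-reductive groups attached to the former, and by $G_p^{\mathrm t}$ and $G_\ell^{\mathrm t}$ their quotients attached to the latter.

We recall the theorem of Lafforgue and Abe (\cite{Lafforgue02}, \cite{Abe18}).
On a smooth curve over a finite field, irreducible overconvergent $F$-isocrystals with determinant of finite order are in bijection with irreducible lisse $\overline{\mathbf Q}_\ell$-sheaves with determinant of finite order.
Corresponding objects have the same characteristic polynomials of Frobenius at all closed points, and are pure of weight zero.

A simple arithmetic object has a model with determinant of finite order, and two such models become isomorphic over a larger finite field.
We therefore get a bijection $E \mapsto E'$ from the simple objects of $\T_p^{\mathrm{ar}}$ to those of $\T_\ell^{\mathrm{ar}}$, and we call $E'$ the \emph{companion} of $E$.
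The next result is well known (the $\ell$-adic version goes back to \cite{Deligne73}), and we include the argument.

\begin{prop} \label{local}
The restrictions of $E$ and $E'$ to each $J_x$ are isomorphic.
\end{prop}

\textbf{Proof: }
Let $\rho$ be an irreducible representation of a finite quotient of $I_x$.
It extends to a representation $R$ of a finite quotient of the Galois group of $k(X)$: pull back its Katz-Gabber extension (\cite{Katz86}) along a rational function with a simple zero at $x$.
We view $R$ as an object of both theories.
Choose an open subset $U$ on which $E$, $E'$ and $R$ are defined, and which misses $x$ and at least one other point.
We twist $R$ by the Artin-Schreier character of a function that is regular on $U \cup \{x\}$ and has poles of large order prime to $p$ at the remaining points.
Then, $E \otimes R$ and $E' \otimes R$ have no inertia invariants at these points.

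It follows that $H^0_c$ and $H^2_c$ vanish and that there is an exact sequence
$$
0 \to (E \otimes \rho)^{J_x} \to H^1_c(U, E \otimes R) \to H^1_!(E \otimes R) \to 0,
$$
and the same for $E'$.
We descend everything to a finite field, with $E$ and $E'$ corresponding and of weight zero.
The eigenvalues of Frobenius on the middle term are given by the $L$-function, which is the same in both theories.
The term on the right is pure of weight $1$.
The term on the left has weights $\leq 0$, and its part of weight $-j$ has dimension equal to the multiplicity of $\rho^\vee \otimes \mathrm{Sym}^j$ in the representation $E$ of $I_x \times \SL_2$.
These two facts are 3.2.3 and 1.8.4 of \cite{Deligne80}, and their $p$-adic versions are in \cite{Kedlaya06} and \cite{Crew98}.
Thus, all multiplicities agree.
$\quad \Box$

\begin{prop} \label{reductive}
There exists an isomorphism $G_p \simeq G_\ell$ that matches each simple object with its companion.
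It induces an isomorphism $G_p^{\mathrm t} \simeq G_\ell^{\mathrm t}$.
\end{prop}

\textbf{Proof: }
Let $U_0$ be a model over a finite field of an open subset $U \subset X$.
Drinfeld shows that the pro-semisimple completions attached to overconvergent $F$-isocrystals and to $\ell$-adic sheaves on $U_0$ are isomorphic (theorems 1.4.1 and 7.5.1 of \cite{Drinfeld18}).
His isomorphism induces the identity on the group of components $\pi_1^{\mathrm{et}}(U_0)$ and respects the semisimple classes of Frobenius elements.
These properties determine it up to conjugation by the neutral component.

The inverse image of $\pi_1^{\mathrm{et}}(U)$ in either completion is the Tannaka group of semisimple arithmetic objects on $U$ (see \cite{DAddezio20} for the exact sequence relating geometric and arithmetic monodromy).
We now let $U$ run through a cofinal sequence of open subsets.
By proposition \ref{local}, an isomorphism for one open subset induces one for any larger open subset.
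Since the transition maps are surjective on neutral components, uniqueness allows us to choose the isomorphisms compatibly, and we pass to the limit.
The last assertion holds because companions are simultaneously tame, by proposition \ref{local} again.
$\quad \Box$

We identify these groups and write them $G$ and $G^{\mathrm t}$.
For each $x$, we then have two homomorphisms $\varphi_x$ and $\varphi'_x$ from $I_x \times \SL_2$ to $G$, coming from the two theories.
By proposition \ref{local}, they have the same character in any representation of $G$.

\begin{lem} \label{tame}
The homomorphisms $\varphi_x$ and $\varphi'_x$ become conjugate in $G^{\mathrm t}$.
\end{lem}

\textbf{Proof: }
We first work in an algebraic quotient $H$ of $G^{\mathrm t}$.
Since tame inertia is procyclic, both maps factor through $C \times \SL_2$ for some finite cyclic group $C$.
Let $c$ be a generator of $C$ and $t$ an element of infinite order in the diagonal torus $T \subset \SL_2$.
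The elements $\varphi_x(c, t)$ and $\varphi'_x(c, t)$ are semisimple and have the same trace in all representations of $H$.
In a reductive group of characteristic zero, connected or not, semisimple conjugacy classes are closed and characters span the invariant functions.
These two elements are therefore conjugate.

Since $(c, t)$ generates a Zariski dense subgroup of $C \times T$, we may assume that the two maps agree on $C \times T$.
We then have two $\mathfrak{sl}_2$-triples with the same semisimple element in the reductive centralizer of the image of $C$.
They are conjugate in this centralizer by Malcev's theorem.

Finally, $G^{\mathrm t}$ is the limit of a sequence of algebraic quotients, because there are only countably many simple arithmetic objects.
In each quotient, the conjugating elements form a coset of an algebraic subgroup.
These cosets satisfy the Mittag-Leffler condition, and their limit is not empty.
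$\quad \Box$

\section{The Riemann-Hilbert correspondence}

We first consider lisse objects.

\begin{prop} \label{groups}
There exists a tensor equivalence $\T_p^{\mathrm{ar}} \simeq \T_\ell^{\mathrm{ar}}$ that sends simple objects to their companions and preserves the locus of definition.
In particular, for any dense open subset $U \subset X$, the Tannaka groups of arithmetic overconvergent isocrystals and of arithmetic lisse $\overline{\mathbf Q}_\ell$-sheaves on $U$ are isomorphic.
\end{prop}

\textbf{Proof: }
We compare the two presentations given by theorem \ref{pres}.
By proposition \ref{local} and formula \eqref{gos}, the two $G$-modules $A$ are isomorphic, and lemma \ref{unique} allows us to match the two tensors $\omega$.
By proposition \ref{local}, the two $G$-modules $P_x$ are also isomorphic.
Since $P_x^G$ is the line spanned by $\mathbf n_x^\natural$, we can match these elements too.
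This gives an isomorphism of Tannaka groups.
An object is defined at $x$ if and only if $\varphi_x$ is trivial on it and $P_x$ acts by zero, and this condition is preserved.
$\quad \Box$

This argument does not match the elements $\mathbf n_x$ themselves, and so it says nothing about the local monodromy of non semisimple objects.
That is what constructible objects require, and we now come to them.

\begin{thm} \label{main}
Let $X$ be a smooth proper connected curve over $\overline{\mathbf F}_p$ and fix an isomorphism $\overline{\mathbf Q}_p \simeq \overline{\mathbf Q}_\ell$.
\begin{enumerate}
\item There exists a linear anti-equivalence $\mathrm{Sol}$ from the category of arithmetic constructible convergent $\nabla$-modules to the category of arithmetic constructible $\overline{\mathbf Q}_\ell$-sheaves on $X$.
At each point, the stalk and the local monodromy representation of $\mathrm{Sol}(M)$ are naturally dual to the fiber and the local monodromy representation of $M$.
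The generic constituents of $\mathrm{Sol}(M)$ are the duals of the companions of those of $M$.
\item Between the subcategories of tame objects, there exists an anti-equivalence with the same properties which is moreover a tensor functor.
\item The category of arithmetic holonomic $\mathcal D^\dagger$-modules on $X$ is equivalent to the category of arithmetic perverse $\overline{\mathbf Q}_\ell$-sheaves on $X$, compatibly with companions and with nearby and vanishing cycles.
\end{enumerate}
\end{thm}

\textbf{Proof: }
By proposition \ref{local}, corollary \ref{crit} applies to the family of all simple arithmetic objects.
It gives an equivalence $\Phi : \T_p^{\mathrm{ar}} \simeq \T_\ell^{\mathrm{ar}}$ that commutes with restriction to each $J_x$.
In particular, it commutes with the functors $V \mapsto V^{J_x}$, and it induces an equivalence $\Cons(\T_p^{\mathrm{ar}}) \simeq \Cons(\T_\ell^{\mathrm{ar}})$.
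The first assertion now follows from proposition \ref{glue}.

For the second one, we apply theorem \ref{pres} to the two categories of tame arithmetic objects.
By lemma \ref{tame}, after conjugating each $\iota_x$ by an element of $G^{\mathrm t}$, we may assume that $\varphi_x = \varphi'_x$.
The pairs $(P_x, \mathbf n_x)$ are then the same in both theories, and the pairs $(A, \omega)$ are isomorphic as in proposition \ref{groups}.
We obtain an isomorphism of Tannaka groups that respects the conjugacy class of every $\iota_x$.
It induces a tensor equivalence between the categories $\Cons$, and we conclude with proposition \ref{glue} again.

For the last assertion, we use Beilinson's gluing theorem (\cite{Beilinson87}).
It identifies arithmetic perverse sheaves with the objects $V$ of $\T_\ell^{\mathrm{ar}}$ endowed with factorizations
$$
V^{I_x} \to W_x \to V^{I_x}
$$
of $N_x$ through finite dimensional spaces $W_x$ that are almost all zero.
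The same theorem holds for holonomic $\mathcal D^\dagger$-modules whose constituents admit a Frobenius structure (\cite{AbeCaro18}), and on a curve the nearby cycles are given by the solutions of the Robba fiber (\cite{Crew12}).
Since $\Phi$ commutes with the functors $V \mapsto (V^{I_x}, N_x)$, it identifies the two categories of gluing data.
$\quad \Box$

This falls short of the complex correspondence in three respects.
The functors are not canonical, and we do not show that they commute with Frobenius.
In the wild case, we do not obtain one functor that respects both tensor products and local monodromy; by the above proof, it would be enough to know that $\varphi_x$ and $\varphi'_x$ are conjugate in $G$ itself.
Finally, we only treat curves.
A correspondence in all dimensions that preserved cohomology would imply the equality of rigid and $\ell$-adic Betti numbers of arbitrary varieties, which is an open problem.

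\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{Abe18} T.~Abe, Langlands correspondence for isocrystals and the existence of crystalline companions for curves, \emph{J. Amer. Math. Soc.} 31 (2018).

\bibitem{AbeCaro18} T.~Abe and D.~Caro, On Beilinson's equivalence for $p$-adic cohomology, \emph{Selecta Math.} 24 (2018).

\bibitem{Andre02} Y.~Andr\'e, Filtrations de type Hasse-Arf et monodromie $p$-adique, \emph{Invent. Math.} 148 (2002).

\bibitem{AndreKahn02} Y.~Andr\'e and B.~Kahn, Nilpotence, radicaux et structures mono\"{\i}dales (with an appendix by P.~O'Sullivan), \emph{Rend. Sem. Mat. Univ. Padova} 108 (2002).

\bibitem{Beilinson87} A.~Beilinson, How to glue perverse sheaves, in \emph{$K$-theory, arithmetic and geometry}, Lecture Notes in Math. 1289 (1987).

\bibitem{ChiarellottoLeStum99} B.~Chiarellotto and B.~Le Stum, $F$-isocristaux unipotents, \emph{Compositio Math.} 116 (1999).

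\bibitem{ChristolMebkhout01} G.~Christol and Z.~Mebkhout, Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques IV, \emph{Invent. Math.} 143 (2001).

\bibitem{Crew98} R.~Crew, Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve, \emph{Ann. Sci. \'Ecole Norm. Sup.} 31 (1998).

\bibitem{Crew12} R.~Crew, Arithmetic $\mathcal D$-modules on the unit disk, \emph{Compositio Math.} 148 (2012).

\bibitem{DAddezio20} M.~D'Addezio, The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals, \emph{Selecta Math.} 26 (2020).

\bibitem{Davison24} B.~Davison, Purity and 2-Calabi-Yau categories, \emph{Invent. Math.} 238 (2024).

\bibitem{Deligne73} P.~Deligne, Les constantes des \'equations fonctionnelles des fonctions $L$, in \emph{Modular functions of one variable II}, Lecture Notes in Math. 349 (1973).

\bibitem{Deligne80} P.~Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).

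\bibitem{Drinfeld18} V.~Drinfeld, On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field, \emph{Adv. Math.} 327 (2018).

\bibitem{GoldmanMillson88} W.~Goldman and J.~Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, \emph{Publ. Math. IH\'ES} 67 (1988).

\bibitem{Hain16} R.~Hain, The Hodge-de Rham theory of modular groups, in \emph{Recent advances in Hodge theory}, London Math. Soc. Lecture Note Ser. 427 (2016).

\bibitem{HochschildMostow69} G.~Hochschild and G.~D.~Mostow, Pro-affine algebraic groups, \emph{Amer. J. Math.} 91 (1969).

\bibitem{Katz86} N.~Katz, Local-to-global extensions of representations of fundamental groups, \emph{Ann. Inst. Fourier} 36 (1986).

\bibitem{Kedlaya06} K.~Kedlaya, Fourier transforms and $p$-adic ``Weil II'', \emph{Compositio Math.} 142 (2006).

\bibitem{Labute67} J.~Labute, Classification of Demushkin groups, \emph{Canad. J. Math.} 19 (1967).

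\bibitem{Lafforgue02} L.~Lafforgue, Chtoucas de Drinfeld et correspondance de Langlands, \emph{Invent. Math.} 147 (2002).

\bibitem{Lazda} C.~Lazda, An overconvergent Riemann-Hilbert correspondence, preprint (2023).

\bibitem{LeStum14} B.~Le Stum, Constructible $\nabla$-modules on curves, \emph{Selecta Math.} 20 (2014).

\bibitem{Matsuda02} S.~Matsuda, Katz correspondence for quasi-unipotent overconvergent isocrystals, \emph{Compositio Math.} 134 (2002).

\bibitem{Pridham09} J.~Pridham, Weight decompositions on \'etale fundamental groups, \emph{Amer. J. Math.} 131 (2009).

\bibitem{Qin26} J.~Qin, The arithmetic de Rham stack, arXiv:2608.20203 (2026).

\bibitem{Tsuzuki98} N.~Tsuzuki, The local index and the Swan conductor, \emph{Compositio Math.} 111 (1998).

\bibitem{Wibmer} M.~Wibmer, A remark on torsors under affine group schemes, \emph{Transform. Groups} (published online in 2022).

\end{thebibliography}

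\end{document}
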